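\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{{\mathbf P}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\X}{{\overline X}}
\newcommand{\tD}{{\widetilde\Delta}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cd}{\operatorname{cd}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title[Unramified cohomology of Fano hypersurfaces]
{Degree three unramified cohomology of Fano hypersurfaces, by residues and Riemann--Roch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Colliot-Th\'el\`ene's vanishing theorem for the third
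unramified cohomology group of Fano hypersurfaces. Its two difficult cases, cubic
fourfolds over an algebraically closed field and cubic threefolds over a finite field,
come down to one Riemann--Roch computation on a double cover of a plane quintic.
No characteristic is excluded.

\medskip
\noindent\textsc{R\'esum\'e.}
Cette note contient une preuve courte du th\'eor\`eme d'annulation de
Colliot-Th\'el\`ene pour le $H^3$ non ramifi\'e des hypersurfaces de Fano. Le cas des
cubiques se ram\`ene au th\'eor\`eme de Riemann--Roch sur un rev\^etement double d'une
quintique plane.
\end{abstract}

\maketitle

Let $k$ be a field, $\ell$ a prime invertible in $k$, and $X$ a smooth, projective,
geometrically integral $k$-variety. Each point $x$ of codimension one of $X$ gives a
residue map in Galois cohomology
$$\partial_x : H^3(k(X),\Q_\ell/\Z_\ell(2)) \to H^2(k(x),\Q_\ell/\Z_\ell(1)).$$
The common kernel of these maps is the unramified cohomology group
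$H^3_{nr}(X,\Q_\ell/\Z_\ell(2))$. It depends only on the extension $k(X)/k$
\cite{CT95}, and it governs the torsion in the cokernel of the cycle map in
codimension two \cite{CTV,CTK}.

Let $X\subset\PP^n_k$ be a smooth hypersurface of degree $d\le n$, with $n\ge3$.
We prove that
$$H^3_{nr}(X,\Q_\ell/\Z_\ell(2))=0$$
under any one of the following assumptions:

\smallskip
(i) $k$ is algebraically closed and $n\neq5$ (Theorem \ref{fano});

(ii) $k$ is finite and $n\neq4,5$ (Theorem \ref{fano});

(iii) $k$ is algebraically closed, $d=3$ and $n=5$ (Theorem \ref{fourfold});

(iv) $k$ is finite, $d=3$ and $n=4$ (Theorem \ref{finite}).

\smallskip
\noindent
This is the theorem of Colliot-Th\'el\`ene \cite{CT19}, where (iii) is stated in
characteristic other than $2$ and $3$.

The difficulty lies in (iii) and (iv), for $\ell=2$. In \cite{CT19}, case (iii) is
derived from the integral Tate conjecture for cubic fourfolds, proved by Charles and
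Pirutka \cite{CP} by adapting Voisin's proof \cite{V} of the integral Hodge conjecture
for these varieties. Over $\C$ there are later proofs. They rest on moduli of genus one
curves on cubic threefolds and the Graber--Harris--Starr theorem \cite{V13,CTP}, on
curves on hyperk\"ahler varieties \cite{MO}, or on moduli of objects in K3 categories
\cite{P}. Case (iv) is derived in \cite{CT19} from higher class field theory, either
through the theorem of Parimala and Suresh on conic bundles \cite{PS} or through Galois
descent for $CH^2$. The general results of Tian and Xu on one-cycles \cite{TX} also
bear on this case.

None of these results is used below, nor is the Merkurjev--Suslin theorem. Cases (iii)
and (iv) both follow from Theorem \ref{main}, on cubic threefolds over a field $K$ of
cohomological dimension one. Projection from a line makes such a threefold a conic bundle
over $\PP^2_K$. As in \cite{PS}, we lift an unramified class to the function field of the
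base and correct the residues of the lift. The new point is that, because the
discriminant has degree $5$, Riemann--Roch moves all the residues onto a plane conic.
A class ramified only along a conic comes from a field $K(t)$, and so is zero.
For (i) and (ii) we keep the plan of \cite{CT19}, showing that the group is divisible and
of finite exponent, but we read off divisibility directly from the Bloch--Ogus sequence.
This also removes class field theory from the case $n=3$.

Throughout, $\Lambda=\Q_\ell/\Z_\ell$. We write $H^3_{nr}(X)$ for
$H^3_{nr}(X,\Lambda(2))$ and, for a field $F$, we write $H^i(F)$ for
$H^i(F,\Lambda(i-1))$. Thus $H^2(F)$ is the $\ell$-primary part of $\Br(F)$. When
$\ell=2$, classes with coefficients in $\Z/2$ are given the same name as their images in
$H^i(F)$. A bar over a variety denotes base change to a separable closure.

\section{Background}

We use the following general properties of residues and unramified classes. See
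\cite[\S\S1--2]{Ro} for (a)--(c), \cite{CT95} and \cite[\S2]{Me} for (d), and \cite{BO}
for (e).

\smallskip
(a) Residues commute with extensions of discrete valuations of ramification index one.
If a class $\alpha$ with coefficients in $\Z/2$ is unramified at $v$, with specialization
$\bar\alpha$, then $\partial_v((f)\cup\alpha)=v(f)\,\bar\alpha$.

(b) Let $S$ be a smooth surface over a field $K$, let $x\in S$ be a closed point, and let
$\beta\in H^3(K(S))$. The residues at $x$ of the classes $\partial_Z\beta$, for $Z$
running over the integral curves through $x$, have sum zero.

(c) A class in $H^3(F(u))$ with no residue on $\A^1_F$ comes from $H^3(F)$.

(d) Let $X/k$ be smooth, projective and geometrically integral. A class
$\xi\in H^3_{nr}(X)$ is unramified at every discrete valuation of $k(X)$ trivial on $k$.
Evaluation at points gives pairings $CH_0(X_F)\times H^3_{nr}(X)\to H^3(F)$, functorial
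in the extension $F/k$. For $F=k(X)$, the value of $\xi$ at the generic point
$\eta\in X(F)$ is $\xi$ itself.

(e) For such an $X$, with $k$ perfect, there is an exact sequence
$$H^3(X,\Lambda(2))\to H^3_{nr}(X)\to CH^2(X)\otimes\Lambda
\xrightarrow{\ \mathrm{cyc}\ } H^4(X,\Lambda(2)).$$

\smallskip
The next two lemmas are known, and we include their proofs. The argument for
Lemma \ref{exponent}\,(i) is Roitman's \cite{R}; for (ii), compare \cite{ACTP}.
Lemma \ref{conic} goes back to Suslin (see \cite[Appendix A]{KRS}).

\begin{lem}\label{exponent}
Let $k$ be algebraically closed or finite, and let $X\subset\PP^n_k$, $n\ge3$, be a smooth
hypersurface of degree $d\le n$.

{\rm(i)} The group $H^3_{nr}(X)$ has finite exponent.

{\rm(ii)} If $d=3$ and $X$ contains a line $L$ defined over $k$, then $2H^3_{nr}(X)=0$.
\end{lem}

\begin{proof}
Put $F=k(X)$. Suppose that, for a finite extension $F'/F$, the class of $m\eta$ in
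$CH_0(X_{F'})$ comes from $CH_0(X)$. As $H^3(k)=0$, property (d) gives $m\xi_{F'}=0$ for
every $\xi\in H^3_{nr}(X)$. By corestriction, $m[F':F]$ kills $H^3_{nr}(X)$.

(i) The lines of $\PP^n_F$ through $\eta$ form a $\PP^{n-1}_F$. Those on which the equation
of $X$ vanishes to order at least $d$ at $\eta$ are defined by $d-1\le n-1$ homogeneous
equations. So there is such a line $D$ over a finite extension $F'$. The intersection class
$X\cdot D\in CH_0(X_{F'})$ is $d\eta$, whether or not $D$ lies in $X$. It does not change
when $D$ is replaced by a line defined over $k$, so we may take $m=d$.

(ii) The section of $X_F$ by the plane spanned by $L$ and $\eta$ contains a conic $C$
through $\eta$. Over an extension $F'/F$ of degree at most $2$, the scheme $C\cap L$ has a
rational point $z$. If the line joining $\eta$ to $z$ is not contained in $C$, then both
are smooth points of $C$, and $C_{F'}$ is a smooth rational conic or a union of two
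$F'$-lines. In all cases $\eta$ is rationally equivalent to $z$ on $X_{F'}$, hence to a
$k$-point of $L$. We may take $m=1$.
\end{proof}

\begin{lem}\label{conic}
Let $C$ be a smooth conic over a field $F$ in which $\ell$ is invertible. Every
$\xi\in H^3_{nr}(C)$ comes from $H^3(F)$.
\end{lem}

\begin{proof}
By the localization sequence of the curve $C$, the class $\xi$ lifts to some
$\xi'\in H^3(C,\Lambda(2))$. Since $\overline C\simeq\PP^1$, the Hochschild--Serre spectral
sequence gives an exact sequence
$$H^3(F)\to H^3(C,\Lambda(2))\xrightarrow{\ \mathrm{tr}\ }
H^1(F,\Lambda(1))=F^\times\otimes\Lambda .$$
The last group is divisible, so $\mathrm{tr}(\xi')=2c$ for some $c$. Let
$h\in H^2(C,\Z_\ell(1))$ be the class of a divisor of degree $2$. Then $c\cup h$ has trace
$2c$ and vanishes at the generic point. Thus $\xi'-c\cup h$ is a lift of $\xi$ that comes
from $H^3(F)$.
\end{proof}

\section{Fano hypersurfaces in $\PP^n_k$, $k$ algebraically closed or finite}

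\begin{theo}\label{fano}
Let $X\subset\PP^n_k$, $n\ge3$, be a smooth hypersurface of degree $d\le n$, and let $\ell$
be a prime invertible in $k$. Assume that $k$ is algebraically closed and $n\ne5$, or that
$k$ is finite and $n\ne4,5$. Then $H^3_{nr}(X,\Q_\ell/\Z_\ell(2))=0$.
\end{theo}

\begin{proof}
By weak Lefschetz and Poincar\'e duality \cite[\S1]{D}, the groups $H^i(\X,\Z_\ell)$ are
torsion free, so the groups $H^i(\X,\Lambda(2))=H^i(\X,\Z_\ell(2))\otimes\Lambda$ are
divisible. For the same reasons, $H^3(\X,\Z_\ell)=0$ if $n\neq4$, and $H^4(\X,\Z_\ell(2))$
is free of rank one, generated by the class of any of the following cycles $z$:
a point if $n=3$, a line if $n=4$, a linear section of codimension two if $n\ge6$.
Such a $z$ exists over $k$. Indeed $X(k)\neq\emptyset$ (by Chevalley--Warning if $k$ is
finite), and over an algebraically closed field every hypersurface of degree at most $5$
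in $\PP^4$ contains a line \cite[V.4.3]{Ko}.

If $k$ is finite, then $H^3(\X,\Lambda(2))=0$. The Hochschild--Serre spectral sequence then
identifies $H^3(X,\Lambda(2))$ with the Frobenius coinvariants of $H^2(\X,\Lambda(2))$, and
embeds $H^4(X,\Lambda(2))$ in $H^4(\X,\Lambda(2))$. So for both kinds of field,
$H^3(X,\Lambda(2))$ is divisible and $\ker(\mathrm{cyc})$ is the kernel of
$$CH^2(X)\otimes\Lambda\to H^4(\X,\Lambda(2))\simeq\Lambda .$$
This map has the section $\lambda\mapsto z\otimes\lambda$, so its kernel is a direct
summand of a divisible group. By (e), the group $H^3_{nr}(X)$ is an extension of two
divisible groups, and is therefore divisible. By Lemma \ref{exponent}\,(i), it is zero.
\end{proof}

\section{Cubic hypersurfaces in $\PP^4_K$, $K$ of cohomological dimension one}

In this section $K$ is a field of characteristic other than $2$, and $\ell=2$. The
coordinates on $\PP^2_K$ are $x_0,x_1,x_2$.

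\begin{lem}\label{quintic}
Let $\Delta\subset\PP^2_K$ be a smooth quintic, and let $p:\tD\to\Delta$ be a geometrically
connected \'etale double cover, with $K(\tD)=K(\Delta)(\sqrt a)$. Assume that $\tD$ has a
$K$-point $P$. Let $\gamma\in\Br K(\Delta)$ be unramified on $\Delta$ and split by
$K(\tD)$. Then there is a nonzero quadratic form $q\in K[x_0,x_1,x_2]$ such that
$$\gamma=(a,\,q/x_0^2).$$
\end{lem}

\begin{proof}
Since $\gamma$ is split by $\sqrt a$, we have $\gamma=(a,g)$ for some
$g\in K(\Delta)^\times$, which we are free to multiply by a norm from $K(\tD)$. At a closed
point of $\Delta$ that is inert in $\tD$, the vanishing of the residue of $\gamma$ says
that $g$ has even valuation. All other closed points are split. Hence $\dv(g)=p_*D$ for a
divisor $D$ on $\tD$, necessarily of degree $0$.

Let $H$ be the divisor cut on $\Delta$ by $x_0=0$. The curve $\Delta$ has genus $6$, so
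$\tD$ has genus $11$. The divisor $D+p^*H+P$ has degree $11$. By Riemann--Roch, there is
$s\in K(\tD)^\times$ such that $\dv(s)+D+p^*H+P\ge0$. Applying $p_*$, we find
$$g\,N(s)\in H^0\bigl(\Delta,\mathcal O(2H+p(P))\bigr).$$
The divisor $2H+p(P)$ has degree $11>2\cdot6-2$, so this space has dimension $11+1-6=6$.
It contains the six-dimensional space of functions $q/x_0^2$, and is therefore equal to it.
\end{proof}

Let $X\subset\PP^4_K$ be a smooth cubic containing a $K$-line $L$, and let $Y$ be the
blow-up of $X$ along $L$. Projection from $L$ is a conic bundle $\pi:Y\to\PP^2_K$, whose
fibres are the conics residual to $L$ in the planes through $L$. Its discriminant is a form
$\delta(x_0,x_1,x_2)$ of degree $5$. When $\delta=0$ is a smooth curve $\Delta$, the
geometric fibres over $\Delta$ are pairs of distinct lines, and these lines are
parametrized by an \'etale double cover $\tD\to\Delta$. We call $L$ \emph{good} if $\Delta$
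is smooth and $\tD$ is geometrically connected. This is an open condition on the pair
$(X,L)$. It is classical that, over an algebraically closed field of characteristic other
than $2$, a general line on any smooth cubic threefold is good
(Murre \cite[\S1, in particular (1.22) and (1.25)]{Mu}; see also \cite[\S2.1]{CTP}).

\begin{theo}\label{main}
Assume that $\cd_2(K)\le1$. Let $X\subset\PP^4_K$ be a smooth cubic containing a good line
$L$ for which $\tD(K)\ne\emptyset$. Then $H^3_{nr}(X,\Q_2/\Z_2(2))=0$.
\end{theo}

\begin{proof}
Put $F=K(\PP^2)$. Let $C/F$ be the generic fibre of $\pi$, so that $F(C)=K(X)$, and let
$\alpha\in H^2(F,\Z/2)$ be its quaternion class. Let $\xi\in H^3_{nr}(X)=H^3_{nr}(Y)$. By
Lemma \ref{conic}, $\xi$ is the image of some $\beta\in H^3(F)$.

For a nonzero form $e(x_0,x_1,x_2)$ of even degree, let $(e)$ be the square class of
$e/x_0^{\deg e}$. Since $\alpha$ vanishes in $F(C)$, we may subtract $(e)\cup\alpha$ from
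$\beta$ without changing $\xi$. Let $Z\ne\Delta$ be an integral curve in $\PP^2_K$. The
fibre $C_Z$ of $\pi$ over its generic point is a smooth conic, and $\alpha$ specializes to
the class $\alpha_Z$ of $C_Z$. By (a),
\begin{equation}\label{res}
\partial_Z\bigl((e)\cup\alpha\bigr)=v_Z(e)\,\alpha_Z ,
\end{equation}
where $v_Z(e)$ is the multiplicity of $Z$ in the divisor $e=0$.

\smallskip
\emph{Step 1: moving the residues onto $\Delta$.}
Let $Z\neq\Delta$. As $\xi$ is unramified along $\pi^{-1}(Z)$, the class $\partial_Z\beta$
vanishes in the function field of $C_Z$, by (a). By Witt's theorem on the Brauer classes
split by a conic \cite[Thm.~5.4.1]{GS}, it is $0$ or $\alpha_Z$. Let $e$ be the product of
the equations of the finitely many $Z\ne\Delta$ with $\partial_Z\beta\ne0$. If its degree
is odd, multiply it by the quintic form $\delta$. By \eqref{res}, after subtracting
$(e)\cup\alpha$ we may assume that $\beta$ is unramified outside $\Delta$.

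\smallskip
\emph{Step 2: moving the residues onto a conic.}
Over the local ring of $\PP^2_K$ at the generic point of $\Delta$, the conic bundle has a
diagonal equation $y_0^2=ay_1^2+by_2^2$, with $a$ a unit and $b$ a uniformizer. Thus
$\alpha=(a,b)$ and $K(\tD)=K(\Delta)(\sqrt{\bar a})$. The divisor $\pi^{-1}(\Delta)$ is
integral, and its function field $K(\tD)(y_2/y_1)$ is purely transcendental over $K(\tD)$.
As $\xi$ is unramified along this divisor, the class $\gamma=\partial_\Delta\beta$ is split
by $K(\tD)$. As $\beta$ has no other residue, (b) shows that $\gamma$ is unramified on
$\Delta$. Lemma \ref{quintic} now gives a nonzero quadratic form $q$ with
$$\gamma=(\bar a,\,q/x_0^2)=\partial_\Delta\bigl((q)\cup\alpha\bigr).$$
By \eqref{res}, after subtracting $(q)\cup\alpha$ we may assume that $\beta$ is unramified
outside the conic $q=0$.

\smallskip
\emph{Step 3: such a class $\beta$ is zero.}
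If $q$ is degenerate, choose coordinates in which $q$ does not involve $x_2$, and put
$t=x_1/x_0$. If $q$ is nondegenerate, it is isotropic because $\Br(K)[2]=0$; choose
coordinates in which $q=x_0x_1+cx_2^2$, and put $t=q/x_0^2$. In both cases put $u=x_2/x_0$.
Then the affine plane $x_0\ne0$ is $\operatorname{Spec}K[t,u]$, and $q/x_0^2$ is a nonzero
element of $K[t]$. So $\beta$ has no residue on $\operatorname{Spec}K(t)[u]$. By (c), it
comes from $H^3(K(t))$, which is zero since $\cd_2K(t)\le2$. Hence $\xi=0$.
\end{proof}

\begin{rema}
When $K$ is the function field of a complex curve, the vanishing of $H^3_{nr}$ for smooth
cubic threefolds is due to Colliot-Th\'el\`ene and Pirutka \cite{CTP}. Lemma \ref{conic}
was combined with a bound on cohomological dimension in \cite{CT11}, to treat pencils of
intersections of two quadrics. Lemma \ref{quintic} is close to a familiar fact on Prym
varieties \cite{Mum}: the line bundles on $\tD$ with norm $\omega_\Delta$ form two
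families, and those in the odd family all have a section. The auxiliary point $P$ makes it
unnecessary to discuss parity.
\end{rema}

\section{Cubic fourfolds in $\PP^5_k$, $k$ algebraically closed}

\begin{theo}\label{fourfold}
Let $X\subset\PP^5_k$ be a smooth cubic over an algebraically closed field of any
characteristic. Then $H^3_{nr}(X,\Q_\ell/\Z_\ell(2))=0$ for every prime $\ell$ invertible
in $k$.
\end{theo}

\begin{proof}
Since $X$ contains a line, Lemma \ref{exponent}\,(ii) settles the case of odd $\ell$. Let
$\ell=2$, so that $k$ has characteristic other than $2$. Choose a hyperplane $H_0$ such that
$X\cap H_0$ is smooth, a good line $L\subset X\cap H_0$, and a $k$-point of the associated
quintic. This point corresponds to a plane $\Pi$, with $L\subset\Pi\subset H_0$, in which
the conic residual to $L$ is a pair of distinct $k$-lines.

Take a pencil of hyperplanes containing $\Pi$, with $H_0$ as a member. Let
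$V\subset\PP^4_K$ be the section of $X$ by the generic member, where $K=k(\PP^1)$. By
openness, $V$ is smooth and $L$ is a good line of $V$. Either of the two lines in $\Pi$
gives a $K$-point of the curve $\tD$ attached to $(V,L)$. By Tsen's theorem $\cd(K)\le1$,
so Theorem \ref{main} gives $H^3_{nr}(V)=0$. Finally $K(V)=k(X)$, and
$H^3_{nr}(X)\subset H^3_{nr}(V)$ by (d).
\end{proof}

\begin{rema}
For $k=\C$, Theorem \ref{fourfold} and \cite[Thm.~1.1]{CTV} yield the integral Hodge
conjecture in degree $4$ for cubic fourfolds, by an argument independent of Voisin's
\cite[Thm.~18]{V}.
\end{rema}

\section{Cubic threefolds in $\PP^4_\F$, $\F$ finite}

\begin{theo}\label{finite}
Let $X\subset\PP^4_\F$ be a smooth cubic over a finite field of any characteristic. Then
$H^3_{nr}(X,\Q_\ell/\Z_\ell(2))=0$ for every prime $\ell$ invertible in $\F$.
\end{theo}

\begin{proof}
By restriction and corestriction, we may replace $\F$ by any finite extension of degree
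prime to $\ell$. By the Lang--Weil estimates, every geometrically integral $\F$-variety has
a point over such an extension. The lines of $X$ form a smooth, geometrically connected
surface \cite[1.12 and 1.16]{AK}. So we may assume that $X$ contains an $\F$-line, and for
odd $\ell$ we conclude by Lemma \ref{exponent}\,(ii).

If $\ell=2$, the characteristic is odd. Apply the same reduction first to the nonempty open
set of good lines, and then to the curve $\tD$. Since $\cd(\F)=1$, Theorem \ref{main}
applies.
\end{proof}

\begin{rema}
In \cite[Thm.~5.1]{CT19}, Galois descent for $CH^2(X)$ and the surjectivity of the
$\ell$-adic cycle map are deduced from this vanishing by the general results of \cite{CTK}.
Those deductions apply unchanged.
\end{rema}

\begin{rema}
The case of cubic fourfolds over $\F$, left open in \cite{CT19}, is not settled here. A
pencil as in Theorem \ref{fourfold} leads to the field $K=\F(\PP^1)$, of cohomological
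dimension $2$. Steps 1 and 2 of the proof of Theorem \ref{main} remain valid over this
field, but the argument of Step 3 does not.
\end{rema}

\begin{thebibliography}{ACTP}

\bibitem[AK]{AK} A. Altman and S. Kleiman, Foundations of the theory of Fano schemes,
Compositio Math. \textbf{34} (1977), 3--47.

\bibitem[ACTP]{ACTP} A. Auel, J.-L. Colliot-Th\'el\`ene and R. Parimala, Universal
unramified cohomology of cubic fourfolds containing a plane, in \emph{Brauer groups and
obstruction problems}, Progr. Math. \textbf{320}, Birkh\"auser, 2017.

\bibitem[BO]{BO} S. Bloch and A. Ogus, Gersten's conjecture and the homology of schemes,
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 181--201.

\bibitem[CP]{CP} F. Charles and A. Pirutka, La conjecture de Tate enti\`ere pour les
cubiques de dimension quatre, Compositio Math. \textbf{151} (2015), 253--264.

\bibitem[CT95]{CT95} J.-L. Colliot-Th\'el\`ene, Birational invariants, purity and the
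Gersten conjecture, Proc. Sympos. Pure Math. \textbf{58}, Part I (1995), 1--64.

\bibitem[CT11]{CT11} J.-L. Colliot-Th\'el\`ene, Quelques cas d'annulation du troisi\`eme
groupe de cohomologie non ramifi\'ee, arXiv:1110.1389.

\bibitem[CT19]{CT19} J.-L. Colliot-Th\'el\`ene, Troisi\`eme groupe de cohomologie non
ramifi\'ee des hypersurfaces de Fano, Tunisian J. Math. \textbf{1} (2019), 47--57.

\bibitem[CTK]{CTK} J.-L. Colliot-Th\'el\`ene and B. Kahn, Cycles de codimension 2 et $H^3$
non ramifi\'e pour les vari\'et\'es sur les corps finis, J. K-Theory \textbf{11} (2013),
1--53.

\bibitem[CTP]{CTP} J.-L. Colliot-Th\'el\`ene and A. Pirutka, Troisi\`eme groupe de
cohomologie non ramifi\'ee d'un solide cubique sur un corps de fonctions d'une variable,
\'Epijournal G\'eom. Alg\'ebrique \textbf{2} (2018), Art. 13.

\bibitem[CTV]{CTV} J.-L. Colliot-Th\'el\`ene and C. Voisin, Cohomologie non ramifi\'ee et
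conjecture de Hodge enti\`ere, Duke Math. J. \textbf{161} (2012), 735--801.

\bibitem[D]{D} P. Deligne, Cohomologie des intersections compl\`etes, SGA 7 II, Expos\'e
XI, Lecture Notes in Math. \textbf{340}, Springer, 1973.

\bibitem[GS]{GS} P. Gille and T. Szamuely, \emph{Central simple algebras and Galois
cohomology}, Cambridge University Press, 2006.

\bibitem[KRS]{KRS} B. Kahn, M. Rost and R. Sujatha, Unramified cohomology of quadrics, I,
Amer. J. Math. \textbf{120} (1998), 841--891.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Me]{Me} A. Merkurjev, Unramified elements in cycle modules, J. London Math. Soc.
\textbf{78} (2008), 51--64.

\bibitem[MO]{MO} G. Mongardi and J. C. Ottem, Curve classes on irreducible holomorphic
symplectic varieties, arXiv:1805.12019.

\bibitem[Mum]{Mum} D. Mumford, Prym varieties I, in \emph{Contributions to analysis},
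Academic Press, 1974, 325--350.

\bibitem[Mur]{Mu} J. P. Murre, Algebraic equivalence modulo rational equivalence on a cubic
threefold, Compositio Math. \textbf{25} (1972), 161--206.

\bibitem[PS]{PS} R. Parimala and V. Suresh, Degree 3 cohomology of function fields of
surfaces, Int. Math. Res. Not. (2016), 4341--4374.

\bibitem[P]{P} A. Perry, The integral Hodge conjecture for two-dimensional Calabi--Yau
categories, Compositio Math. \textbf{158} (2022), 287--333.

\bibitem[Roi]{R} A. A. Roitman, Rational equivalence of zero-dimensional cycles,
Mat. Zametki \textbf{28} (1980), 85--90.

\bibitem[Ros]{Ro} M. Rost, Chow groups with coefficients, Doc. Math. \textbf{1} (1996),
319--393.

\bibitem[TX]{TX} Z. Tian and Z. Xu, Integral Tate conjecture for one-cycles and
local-global principle for rationally connected varieties, arXiv:2612.03876.

\bibitem[V07]{V} C. Voisin, Some aspects of the Hodge conjecture, Jpn. J. Math. \textbf{2}
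(2007), 261--296.

\bibitem[V13]{V13} C. Voisin, Abel--Jacobi map, integral Hodge classes and decomposition of
the diagonal, J. Algebraic Geom. \textbf{22} (2013), 141--174.

\end{thebibliography}

\end{document}
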